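\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Kos}{\mathcal{K}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Homogeneous spaces and Grove's question]{Homogeneous Spaces and Grove's Question: the Optimal Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

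\begin{document}
\begin{abstract}
We prove that closed, simply connected, homogeneous $n$--manifolds realize infinitely many rational homotopy types if and only if $n\geq13$. In each of these dimensions there are nonnegatively curved examples with uniform curvature and diameter bounds and with distinct complex cohomology rings. The first dimension in which such examples are known to admit almost nonnegative curvature operator is lowered from 22 to 14. For cohomogeneity one manifolds with the same bounds, the first dimension with infinitely many rational homotopy types is 9. This answers two questions of Herrmann.
\end{abstract}
\maketitle

\section{Introduction}

Grove \cite{Gro} asked whether a lower bound on the sectional curvature and an upper bound on the diameter leave room for only finitely many rational homotopy types of closed, simply connected $n$--manifolds. The answer is negative, and in this paper we find the exact dimensions in which homogeneous spaces show this.

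The first counterexamples, due to Fang and Rong \cite{FR}, start in dimension 22. Totaro \cite{Tot} found nonnegatively curved ones in dimension 6, ones with bounded curvature in dimension 7, and ones with both properties in dimension 9. Dessai \cite{Des} constructed nonnegatively curved examples of cohomogeneity one in dimension 8.

Homogeneous counterexamples were first considered by Herrmann \cite{HerA}, whose main theorem asserts their existence for $n=13$ and $n\geq15$. Using the classification of Klaus \cite{Kla}, he also showed that there are none for $n\leq9$. This left the dimensions 10, 11, 12 and 14 undecided. The lowest possible dimension is asked for in \cite[Section 7]{HerA} and, for cohomology rings over $\Q$, $\R$ and $\C$, in \cite[Section 1]{Des}. We show that it is 13 in every case.

\begin{thm}\label{ThmMain}
\leavevmode
\begin{enumerate}
\item[(a)] The closed, simply connected, homogeneous manifolds of dimension at most $12$ have only finitely many rational homotopy types.
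\item[(b)] For every $n\geq13$ there are constants $C,D>0$ and infinitely many closed, simply connected, normal homogeneous $n$--manifolds with $0\leq\sec\leq C$ and $\diam\leq D$ whose complex cohomology rings are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

The new statements are part (a) in dimensions 10 to 12 and part (b) in dimension 14. We nevertheless prove the whole theorem, because the 13-dimensional examples in the arXiv version of \cite{HerA} need a correction: they all have the same rational homotopy type (Remark \ref{RemCorrection}). A different Euler class over the same base repairs this.

A closed manifold has \emph{almost nonnegative curvature operator} if it carries metrics with $\hat R\cdot\diam^2\geq-\varepsilon$ for arbitrarily small $\varepsilon>0$. Herrmann, Sebastian and Tuschmann \cite{HST} obtained such metrics by shrinking the fibres of principal torus bundles. In \cite[Theorem 2]{HerA} this gives homogeneous families with infinitely many complex cohomology rings for $n=22$ and $n\geq24$. We determine all dimensions that torus bundles over symmetric spaces can reach.

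\begin{thm}\label{ThmANCO}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n=14$ or $n\geq16$. There are constants $C,D>0$ and infinitely many closed, simply connected $n$--manifolds with pairwise non-isomorphic complex cohomology rings, each carrying homogeneous metrics $g_t$, $t\in(0,1]$, with
\[0\leq\sec_{g_t}\leq C,\qquad \Ric_{g_t}>0,\qquad \diam_{g_t}\leq D,\qquad \hat R_{g_t}\geq-Ct^2 .\]
They are principal $\T^2$-bundles over symmetric spaces, and $g_1$ is normal homogeneous.
\item[(b)] For all other $n$, the simply connected $n$--dimensional total spaces of principal torus bundles over compact symmetric spaces have only finitely many rational homotopy types.
\end{enumerate}
\end{thm}

Herrmann also asked for the lowest dimension of nonnegatively curved counterexamples of cohomogeneity one with an upper curvature bound, and placed it between 8 and 13. It is 9.

\begin{thm}\label{ThmCohom}
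There are constants $C,D>0$ and infinitely many closed, simply connected Riemannian $9$--manifolds of cohomogeneity one with $0\leq\sec\leq C$, $\diam\leq D$ and pairwise non-isomorphic rational cohomology rings. For any $C$ and $D$, the closed, simply connected cohomogeneity one manifolds of dimension at most $8$ with $|\sec|\leq C$ and $\diam\leq D$ have only finitely many rational homotopy types.
\end{thm}

Section \ref{SecModels} collects what we need about Sullivan models. The examples for Theorem \ref{ThmANCO} are distinguished in Section \ref{SecRings} and given their metrics in Section \ref{SecMetrics}. Section \ref{Sec13} treats dimension 13, and Section \ref{SecFinite} contains the finiteness argument. Theorems \ref{ThmMain} and \ref{ThmANCO} are proved in Section \ref{SecProofs} and Theorem \ref{ThmCohom} in Section \ref{Sec9}. We end with open questions in Section \ref{SecQuestions}.

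\section{Models and relation ideals}\label{SecModels}

Our references for rational homotopy theory are \cite{FHT,FOT}. Coefficients are rational unless stated otherwise, and isomorphisms of cohomology rings are isomorphisms of graded algebras. For a simply connected manifold $M$ put $V=\coh^2(M)$ and $\Q[V]=\Sym V$, graded by polynomial degree. The \emph{relation ideal} of $M$ is
\[I(M)=\ker\big(\Q[V]\to\coh^*(M)\big).\]
An isomorphism of complex cohomology rings induces a linear isomorphism in degree two that matches the complexified relation ideals.

Given forms $f_j\in\Q[V]$ of degrees $d_j\geq2$, possibly zero, let
\[\Kos(f_1,\dots,f_s)=\Q[V]\otimes\Lambda(\eta_1,\dots,\eta_s),\qquad |\eta_j|=2d_j-1,\quad d\eta_j=f_j .\]
If this is a model of $M$, we call it a \emph{Koszul model}. In that case $I(M)=(f_1,\dots,f_s)$.

\begin{lem}\label{LemKoszul}
Suppose $M$ and $M'$ have Koszul models with the same degrees $d_1,\dots,d_s$. If a linear isomorphism $\coh^2(M)\to\coh^2(M')$ carries $I(M)$ to $I(M')$, then $M$ and $M'$ are rationally homotopy equivalent.
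\end{lem}
\begin{proof}
Identify the two ideals, and fix a minimal system of homogeneous generators. The graded free $\Q[V]$-module with basis $\eta_1,\dots,\eta_s$ maps onto the ideal. It therefore has a homogeneous basis of which one part maps bijectively to the fixed generators and the rest to zero. The same holds for $M'$, with the same number of basis elements in each degree. Matching these bases gives an isomorphism of the models.
\end{proof}

Let $M\to B$ be a principal torus bundle with $M$ simply connected, and let $A$ be a Sullivan model of $B$ with $A^1=0$ and $A^2=\coh^2(B)$. The Euler classes are linearly independent; let $U\subset A^2$ be their span. A model of $M$ is obtained by adjoining generators of degree one whose differentials are the Euler classes. Cancelling these contractible pairs shows that
\begin{equation}\label{EqBundle}
A/(U)\ \text{ is a model of }M,\qquad V=\coh^2(B)/U .
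\end{equation}
In particular a Koszul model of $B$ gives one of $M$ with the same degrees, and then $I(M)$ is the image of $I(B)$.

We write $W=\SU(3)/\T^2$ and $Y=\mathrm{Sp}(2)/\T^2$. The spaces $\Sph^2$, $\CP^2$, $W$ and $Y$ have Koszul models. By Borel \cite{Bor},
\[\coh^*(W;\Z)=\Z[x,y]/(q,x^3)=\Z[x,y]/(q,y^3),\qquad q=x^2+xy+y^2,\]
and $W$ has the model $\Kos(q,x^3)$. Every nonzero $l\in\Q x+\Q y$ extends to a basis $l,m$ with
\begin{equation}\label{EqNorm}
q=\kappa\,(l^2+3m^2),\qquad \kappa\in\Q^* .
\end{equation}
To see this, write $q=u^2+3v^2$ with $u=x+y/2$ and $v=y/2$. If $l=\alpha u+3\beta v$, take $m=\beta u-\alpha v$. Then $l^2+3m^2=(\alpha^2+3\beta^2)q$.

\section{Cohomology rings of the 14- and 16-dimensional examples}\label{SecRings}

Fix $N\geq6$, and let $z_1,\dots,z_N$ be the standard basis of $\coh^2((\Sph^2)^N;\Z)$. For an integer $a\geq N-1$ put $(a_1,\dots,a_N)=(0,1,\dots,N-2,a)$. Let $E_a$ be the principal $\T^2$-bundle over $(\Sph^2)^N$ with Euler classes
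\[e_1=\sum_i z_i,\qquad e_2=\sum_i a_iz_i .\]
These classes are part of an integral basis, so $E_a$ is simply connected. Its dimension is $2N+2$. Bundles of this kind were studied by Wang and Ziller \cite{WZ} for their Einstein metrics.

Let $l_i\in V=\coh^2(E_a)$ be the image of $z_i$. By \eqref{EqBundle}, $I(E_a)=(l_1^2,\dots,l_N^2)$. Since the $a_i$ are distinct, a nonzero combination of $e_1$ and $e_2$ has at most one vanishing coordinate. Hence any $N-2$ of the $l_i$ form a basis of $V$.

\begin{lem}\label{LemSquares}
A class $v\in\coh^2(E_a;\C)$ satisfies $v^2=0$ if and only if it is a multiple of some $l_i$.
\end{lem}
\begin{proof}
Suppose $v^2=\sum c_il_i^2$ as quadratic forms on $(V\otimes\C)^*$, and let $s$ be the number of nonzero $c_i$. The corresponding $l_i$ map $(V\otimes\C)^*$ onto a subspace of $\C^s$ of dimension $\min(s,N-2)$. A nondegenerate form on $\C^s$ has rank at least $s-2j$ on a subspace of codimension $j$. So $\sum c_il_i^2$ has rank $s$ if $s\leq N-2$, and rank at least $N-4\geq2$ otherwise. As $v^2$ has rank at most one, $s\leq1$. The converse is clear.
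\end{proof}

\begin{prop}\label{PropEa}
The ideals $I(E_a)\otimes\C$ fall into infinitely many classes under linear isomorphisms. In particular the $E_a$ have infinitely many complex cohomology rings.
\end{prop}
\begin{proof}
Suppose a linear isomorphism carries $I(E_a)\otimes\C$ to $I(E_b)\otimes\C$, and mark the data of $E_b$ with primes. By Lemma \ref{LemSquares} it has the form $l_i\mapsto\lambda_il'_{\sigma(i)}$ with a permutation $\sigma$. The map $z_i\mapsto\lambda_iz_{\sigma(i)}$ then carries $\langle e_1,e_2\rangle$ to $\langle e_1',e_2'\rangle$. On the projective line of $\langle e_1,e_2\rangle$, the $i$-th coordinate vanishes exactly at $e_2-a_ie_1$. Thus some M\"obius transformation maps $\{0,\dots,N-2,b\}$ onto $\{0,\dots,N-2,a\}$. It is determined by the images of $0,1,2$, and $b$ is the preimage of one of the $a_i$. So each $a$ allows at most $N^4$ values of $b$.
\end{proof}

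The passage from the $N$ points $l_i$ to $N$ points on a line is the classical association of point sets, or Gale transform.

\section{Homogeneous metrics and their curvature}\label{SecMetrics}

We have $E_a=\SU(2)^N/S_a$, where the subtorus $S_a\subset\T^N$ is the common kernel of the characters $e_1$ and $e_2$. For $t\in(0,1]$ give each factor $\SU(2)$ the Berger metric obtained from the unit sphere by multiplying the length of the Hopf circles by $t$. Its sectional curvature lies in $[t^2,4-3t^2]$. The product metric is invariant under $\SU(2)^N$ on the left and $\T^N$ on the right. It induces a homogeneous metric $g_t$ on $E_a$, and $g_1$ is normal homogeneous.

The estimate for $\hat R$ below is a uniform version of the construction in \cite{HST}.

\begin{prop}\label{PropMetrics}
There is a constant $C=C(N)$ such that, for all $a$ and all $t\in(0,1]$,
\[0\leq\sec_{g_t}\leq C,\qquad\Ric_{g_t}>0,\qquad\diam_{g_t}\leq\pi\sqrt N,\qquad\hat R_{g_t}\geq-Ct^2 .\]
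\end{prop}
\begin{proof}
The diameter bound holds on $\SU(2)^N$, and O'Neill's formula gives $\sec_{g_t}\geq0$. Let $X$ be an $S_a$-horizontal vector with $i$-th component $X_i\neq0$. Choose $X'\neq0$ tangent to the $i$-th factor and orthogonal to both $X_i$ and the Hopf circle. Then $X'$ is horizontal and spans a plane of positive curvature with $X$. Hence $\Ric_{g_t}>0$.

Let $g_B$ be the product of spheres of curvature 4 on $B=(\Sph^2)^N$, and let $\gamma$ be the $\R^N$-valued form made up of the Hopf connections. Let $P$ be the orthogonal projection of $\R^N$ onto the orthogonal complement of the Lie algebra of $S_a$. Omitting pullbacks, we have $g_t=g_B+t^2|P\gamma|^2$. The components of $d\gamma$ are constant multiples of the area forms of the factors. So $\Omega=P\,d\gamma$ is parallel on $B$, and $|\Omega|\leq|d\gamma|$ is bounded independently of $a$.

Take a local orthonormal coframe $\theta^i$ on $B$ with connection forms $\bar\varphi^i_j$. Complete it by the components $\xi^1,\xi^2$ of $tP\gamma$ in an orthonormal basis, so that $d\xi^\mu=\frac t2\sum_{i,j}\Omega^\mu_{ij}\,\theta^i\wedge\theta^j$. The connection forms of $g_t$ are
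\[\varphi^i_j=\bar\varphi^i_j-\tfrac t2\sum_\mu\Omega^\mu_{ij}\xi^\mu,\qquad \varphi^\mu_i=\tfrac t2\sum_j\Omega^\mu_{ij}\theta^j,\qquad\varphi^\mu_\nu=0 .\]
By the second structure equation, the curvature tensor of $g_t$ differs from that of $g_B$ by terms linear in $t\nabla\Omega=0$ and terms quadratic in $t\Omega$, all with universal coefficients. Thus $|\hat R_{g_t}-\hat R_{g_B}|\leq C't^2$ with $C'=C'(N)$. Since $0\leq\hat R_{g_B}\leq4$, we may take $C=4+C'$.
\end{proof}

\section{The 13-dimensional family}\label{Sec13}

As in \cite{HerA} we use circle bundles over $W\times W$. For an integer $a\geq2$ let $M_a$ be the one with Euler class
\[(ax_1+y_1)-(ax_2+y_2),\]
where the index refers to the factor. This class is primitive, so $M_a$ is simply connected and is the quotient of $G=\SU(3)\times\SU(3)$ by a three-dimensional torus. A fixed biinvariant metric on $G$ induces normal homogeneous metrics on all $M_a$. They satisfy $\diam M_a\leq\diam G$ and $0\leq\sec\leq\max\|[X,X']\|^2$, with the maximum taken over orthonormal pairs in the Lie algebra of $G$.

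\begin{prop}\label{PropMa}
The $M_a$ have infinitely many complex cohomology rings. No nonzero class in $\coh^2(M_a;\C)$ has square zero.
\end{prop}
\begin{proof}
A basis of $\coh^2(M_a)$ is given by $x_1$, $x_2$ and $l=ax_1+y_1=ax_2+y_2$. Put $\omega=e^{2\pi i/3}$ and $\zeta=a+\omega$. By \eqref{EqBundle} the relation ideal is generated by
\[q(x_j,y_j)=(l-\zeta x_j)(l-\bar\zeta x_j)\quad\text{and}\quad x_j^3,\qquad j=1,2 .\]
Define $u_j$ by $2x_j=(\zeta^{-1}+\bar\zeta^{-1})l+(\zeta^{-1}-\bar\zeta^{-1})u_j$. Then $q(x_j,y_j)$ is a nonzero multiple of $u_j^2-l^2$. Evaluating at $u_j=\pm l$ shows that, modulo this quadric,
\[2x_j^3\equiv(\zeta^{-3}+\bar\zeta^{-3})l^3+(\zeta^{-3}-\bar\zeta^{-3})l^2u_j .\]
Therefore $I(M_a)\otimes\C$ is the ideal
\[I_\tau=J+\big(l^2(u_1+\tau l),\,l^2(u_2+\tau l)\big),\qquad J=(u_1^2-l^2,\,u_2^2-l^2),\]
where
\[\tau=\frac{\bar\zeta^3+\zeta^3}{\bar\zeta^3-\zeta^3}=i\,\frac{2a^3-3a^2-3a+2}{3\sqrt3\,a(a-1)} .\]
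This parameter takes infinitely many values. The cubics $l^3,l^2u_1,l^2u_2,lu_1u_2$ are linearly independent modulo $J$, so different values of $\tau$ give different ideals.

A linear automorphism carrying $I_\tau$ to $I_{\tau'}$ preserves $J$, which is generated by the quadrics in either ideal. It thus permutes the four zeros $(1:\pm1:\pm1)$ of $J$. No three of these are collinear, so there are at most 24 such automorphisms up to scalars. Hence each $I_\tau$ is equivalent to at most 24 of the $I_{\tau'}$.

Finally, every nonzero quadric in $J$ has rank at least two, and so is not a square.
\end{proof}

\begin{rem}\label{RemCorrection}
The Euler class in \cite[Section 6]{HerA} is $ax_1+y_1-y_2$. In the total space the class $l=ax_1+y_1=y_2$ has cube zero, which contradicts \cite[Lemma 9]{HerA} for $a\neq0,1$. The relation ideal is generated by $q(x_1,y_1)$, $x_1^3$, $q(x_2,l)$ and $l^3$. Modulo the first two generators, $l^3\equiv3a(a-1)x_1^2y_1$. So for $a\neq0,1$ the ideal contains all cubics in $x_1,y_1$, and by \eqref{EqNorm} it equals
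\[\big(l^2+3m^2,\;q(x_2,l)\big)+(l,m)^3\subset\Q[l,m,x_2].\]
This does not depend on $a$. By Lemma \ref{LemKoszul} these total spaces are all rationally homotopy equivalent.
\end{rem}

\section{Finiteness in low dimensions}\label{SecFinite}

\subsection{Varying the central torus}
Let $G$ be a compact, simply connected Lie group, $L\subset G$ a closed, connected, semisimple subgroup, possibly trivial, and $T\subset G$ a torus commuting with $L$. Suppose that the triple $(G,L,T)$ is a product of triples $(G_\alpha,L_\alpha,T_\alpha)$. Put
\[B_\alpha=G_\alpha/L_\alpha T_\alpha,\quad B=\prod B_\alpha,\quad r_\alpha=\dim T_\alpha,\quad r=\sum r_\alpha .\]
For a subtorus $S\subset T$ of dimension $k$, the space $M_S=G/LS$ is a simply connected principal $\T^{r-k}$-bundle over $B$. We have $\dim\coh^2(B_\alpha)=r_\alpha$. The span $U\subset\coh^2(B)$ of the Euler classes is the annihilator of the Lie algebra of $S$, and $V=\coh^2(M_S)$ has dimension $k$.

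If $S$ projects trivially to some $T_\alpha$, then $G_\alpha/L_\alpha$ splits off $M_S$ as a direct factor. If this happens for no $\alpha$, we call $S$ \emph{reduced}. In that case all $r_\alpha$ are positive and all maps $\coh^2(B_\alpha)\to V$ are nonzero.

\begin{lem}\label{LemScaling}
\leavevmode
\begin{enumerate}
\item[(a)] The rational homotopy type of $M_S$ depends only on the orbit of $U$ under the rescalings of the summands $\coh^2(B_\alpha)$ by nonzero rational numbers. In particular, if all $r_\alpha=1$, the $M_S$ with $k=1$ or $k=r-1$ have finitely many rational homotopy types.
\item[(b)] If $\pi_{2j}(G/L)\otimes\Q=0$ for all $j\geq2$, then the $M_S$ have Koszul models whose degrees do not depend on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
The Cartan model of $B_\alpha$ (see \cite[Chapter 2]{FOT}) is
\[A_\alpha=\coh^*(\mathrm BL_\alpha)\otimes\coh^*(\mathrm BT_\alpha)\otimes\Lambda P_\alpha .\]
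Here $P_\alpha$ is concentrated in odd degrees, and the differential maps a basis of $P_\alpha$ to the restrictions of polynomial generators of $\coh^*(\mathrm BG_\alpha)$. It vanishes on the first two factors.

For $\lambda\in\Q^*$, multiplying the generators of degree $2j$ and $2j-1$ by $\lambda^j$ is an automorphism of $A_\alpha$. It acts on $\coh^2(B_\alpha)$ by $\lambda$. Now (a) follows from \eqref{EqBundle} with $A=\bigotimes A_\alpha$, since $(\Q^*)^r$ has finitely many orbits on the lines and on the hyperplanes of $\Q^r$.

In (b) we have $\pi_{2j}(B)\otimes\Q=0$ for $j\geq2$. The homology of the linear part of the differential of $A$ is dual to $\pi_*(B)\otimes\Q$. So each generator of $\coh^*(\mathrm BL)$ is, modulo decomposables, the differential of an odd generator. Dividing by these odd generators and their differentials is a quasi-isomorphism onto a Koszul model of $B$. Now apply \eqref{EqBundle}.
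\end{proof}

\subsection{The possible factors}
Call a pair $(G,L)$ \emph{indecomposable} if it is not a product of two pairs with nontrivial groups $G$.

\begin{lem}\label{LemFactors}
Let $(G,L)$ be indecomposable, and let $T$ be a maximal torus of the centralizer of $L$. Suppose that $r=\dim T\geq1$ and that $B=G/LT$ has dimension $b\leq11$.
\begin{enumerate}
\item[(a)] If $b\leq5$, then $B$ is $\Sph^2$ or $\CP^2$.
\item[(b)] If $r\geq2$, then $r=2$. Moreover, either $B\in\{W,Y\}$, or $b\geq10$ and $\pi_{2j}(G/L)\otimes\Q=0$ for all $j\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
First consider a flag manifold $F$ of a simple group of rank $\rho$. It is given by marking $\nu\geq1$ nodes of the Dynkin diagram, where $\nu$ is the dimension of the centre of the isotropy group. Its dimension is twice the number of positive roots that involve a marked node.

The sum of the simple roots along a path in the diagram is a root. Counting the paths that start at a marked node gives $\dim F\geq2\rho$, and $\dim F\geq2(2\rho-1)$ if $\nu\geq2$. So only $\rho\leq3$ matters for the next two statements. The systems $A_2,B_2,G_2,A_3,B_3,C_3$ have $3,4,6,6,9,9$ positive roots, and we obtain:
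\begin{enumerate}
\item[(i)] If $\dim F\leq4$, then $F$ is $\Sph^2$ or $\CP^2$.
\item[(ii)] If $\nu\geq2$ and $\dim F\leq10$, then $\nu=2$ and $F$ is $W$, $Y$ or the ten-dimensional space $\SU(4)/\mathrm S(\mathrm U(1)\times\mathrm U(1)\times\mathrm U(2))$.
\end{enumerate}

Let $K$ be the centralizer of $T$. It is connected, and its commutator subgroup $K'$ contains $L$. The identity component of the centre of $K$ is a torus that contains $T$ and commutes with $L$, so it equals $T$. If $G=\prod G_i$ is the decomposition into simple factors, then $K=\prod K_i$ with $K_i\subset G_i$. Furthermore
\[b=\dim G/K+\dim K'/L .\]

Suppose $L=K'$. Then $G$ is simple by indecomposability, and $B=G/K$. The claims follow from (i) and (ii), since in the last case of (ii) the space $G/L=\SU(4)/\SU(2)$ is an $\Sph^5$-bundle over $\Sph^7$.

Suppose $L\neq K'$. Both groups are semisimple, so $K'/L$ has finite $\pi_1$ and $\pi_2$. Hence $\dim K'/L\geq3$ and $\dim G/K\leq8$. No $K_i$ is a torus: otherwise $L$ would project trivially to $G_i$, which would force $G=G_i$ and $L=K'=1$. By (i) and (ii), every $G_i/K_i$ that is not a point has $\nu=1$ and dimension at least 4, with equality only for $\CP^2$. Thus $b\geq7$, which proves (a).

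If in addition $r\geq2$, then $G/K=\CP^2\times\CP^2$, $r=2$, $\dim K'/L=3$ and $b=11$. So $G/L$ fibres over $G/K'=\Sph^5\times\Sph^5$ with a fibre covered by a homotopy 3-sphere. This proves (b).
\end{proof}

\subsection{The possible ideals}
Part (b) of the next lemma is related to the finiteness theorem of Galaz-Garc\'ia, Kerin and Radeschi \cite[Section 6]{GKR} for quotients of products of 3-spheres by $\T^2$.

\begin{lem}\label{LemIdeals}
Fix $\delta$, and consider the ideals $I\subset\Q[V]$ generated by forms of degrees between $2$ and $\delta$. Each of the following conditions leaves finitely many of them up to $\mathrm{GL}(V)$:
\begin{enumerate}
\item[(a)] $\dim V=1$;
\item[(b)] $\dim V=2$, and $I$ contains the square of a nonzero linear form;
\item[(c)] $\dim V=3$, and $I$ is generated by squares of linear forms.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear. For (b) it suffices to find a basis in which $I$ is a monomial ideal. Let $u,v$ be a basis with $u^2\in I$, and assume $I\neq(u^2)$. Let $d\geq2$ be the least degree in which the two ideals differ.

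If $I$ contains some $v^d+\lambda uv^{d-1}$, replace $v$ by $v+\lambda u/d$. Then $I\supset(u^2,v^d)$, and in degrees $\geq d$ the quotient by $(u^2,v^d)$ is spanned by $uv^{d-1}$. Otherwise $I\supset(u^2,uv^{d-1})$, and in degrees $\geq d$ the quotient by this ideal is spanned by the powers of $v$. In both cases $I$ is monomial.

For (c) choose linearly independent generators $l_1^2,\dots,l_s^2$, so that $s\leq6$. The $l_i$ are distinct points of the projective plane of $V$. No four are collinear, because the squares of three collinear points span $\Sym^2$ of the corresponding plane in $V$. For $s\leq4$ there are finitely many such configurations up to $\mathrm{GL}(V)$. For $s=6$ the ideal contains all quadrics.

Let $s=5$. If three of the points are collinear, then $I$ is determined by a line and two points off it, and such data form one orbit. Otherwise the annihilator of $\langle l_1^2,\dots,l_5^2\rangle$ in $\Sym^2V^*$ is spanned by the equation of the conic through the five points. This conic determines $I$. It is smooth and has a rational point, and all such conics are projectively equivalent over $\Q$.
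\end{proof}

\subsection{Dimensions at most 12}

\begin{prop}\label{PropFinite}
Let $(G,L)$ be a pair as above and $T$ a maximal torus of the centralizer of $L$. The spaces $M_S$ of dimension at most $12$ have finitely many rational homotopy types.
\end{prop}
\begin{proof}
Write $(G,L)$ as a product of indecomposable pairs, and decompose $T$ accordingly. After splitting off some of the finitely many spaces $G_\alpha/L_\alpha$, we may assume that $S$ is reduced. The case $S=T$ gives a single space. So let $1\leq k\leq r-1$. Then
\[\sum_\alpha\dim B_\alpha\leq12-(r-k)\leq11 ,\]
and each $B_\alpha$ has dimension at least 2.

Suppose that all $r_\alpha=1$. By Lemma \ref{LemScaling}(a) we may assume $2\leq k\leq r-2$. Then there are at least four factors, of total dimension at most 10. By Lemma \ref{LemFactors}(a), $B$ is one of
\begin{equation}\label{EqList1}
(\Sph^2)^4,\qquad(\Sph^2)^3\times\CP^2,\qquad(\Sph^2)^5 .
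\end{equation}

Suppose that some $r_\alpha\geq2$, and apply Lemma \ref{LemFactors}(b). If $\dim B_\alpha\geq10$, then $B=B_\alpha$, $r=2$ and $k=1$. This case is settled by Lemmas \ref{LemScaling}(b), \ref{LemIdeals}(a) and \ref{LemKoszul}. Otherwise $B_\alpha$ is $W$ or $Y$, and the other factors have total dimension at most 5. So $B$ is one of
\begin{equation}\label{EqList2}
W,\quad Y,\quad W\times\Sph^2,\quad Y\times\Sph^2,\quad W\times\CP^2,\quad W\times\Sph^2\times\Sph^2 .
\end{equation}

For each $B$ in \eqref{EqList1} and \eqref{EqList2}, the $M_S$ have Koszul models with fixed degrees. By Lemma \ref{LemKoszul} it remains to show that finitely many ideals $I=I(M_S)$ occur up to linear isomorphism. We have $k\leq3$, and Lemma \ref{LemIdeals}(a) covers $k=1$.

\emph{The case $k=2$.} If $B$ has a factor $\Sph^2$, the generator of its cohomology has nonzero image in $V$, because $S$ is reduced. So Lemma \ref{LemIdeals}(b) applies. The only other possibility is $B=W\times\CP^2$.

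If the map $\coh^2(W)\to V$ has rank one, it takes the definite form $q$ to a nonzero multiple of a square, and Lemma \ref{LemIdeals}(b) applies again. If it is an isomorphism, then $I=(q,x^3,f)$ with a cubic $f$. Since $\coh^6(W)$ is one-dimensional, $I$ is either $(q,x^3)$ or the ideal generated by $q$ and all cubics.

\emph{The case $k=3$.} For $B=(\Sph^2)^5$ use Lemma \ref{LemIdeals}(c). The only other possibility is $B=W\times\Sph^2\times\Sph^2$. Here $U$ is spanned by a class $l+\epsilon_1z_1+\epsilon_2z_2$ with $l\in\coh^2(W)$.

If $\epsilon_1=\epsilon_2=0$, then $I=(w^2,z_1^2,z_2^2)$, where $w$ spans $\coh^2(W)/\Q l$. Otherwise we interchange the spheres if necessary and use Lemma \ref{LemScaling}(a) to arrange $\epsilon_2=-1$ and $\epsilon_1\in\{0,1\}$. Then
\[I=\big(q,\;z_1^2,\;(l+\epsilon_1z_1)^2,\;x^3\big)\subset\Q[x,y,z_1].\]
For $l=0$ this is a single ideal. For $l\neq0$ we pass to the basis $l,m,z_1$ given by \eqref{EqNorm}. Now $I$ is generated by one cubic and
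\[J=\big(l^2+3m^2,\;z_1^2,\;(l+\epsilon_1z_1)^2\big).\]
These three quadrics have no common zero in $\C^3\setminus\{0\}$. They form a regular sequence, and $\Q[V]/J$ has Hilbert series $(1+t)^3$. Its cubic part is one-dimensional, so $I$ is either $J$ or the ideal generated by $J$ and all cubics. This leaves two ideals for each value of $\epsilon_1$.
\end{proof}

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmANCO}}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Let $M$ be closed, simply connected and homogeneous of dimension at most 12. A compact, connected Lie group acts transitively on $M$ by Montgomery's theorem \cite{Mon}. Since $\pi_1(M)$ is finite, so does its semisimple part. Thus $M=G/H$ with $G$ compact and simply connected, $H$ connected, and the action almost effective. Then $\dim G\leq78$, which leaves finitely many groups $G$.

Write $H=LS$, where $L$ is the commutator subgroup and $S$ the identity component of the centre. It is classical that $G$ has only finitely many conjugacy classes of connected semisimple subgroups. Fix a representative $L$ of each class and a maximal torus $T$ of its centralizer. After a conjugation we have $S\subset T$, and Proposition \ref{PropFinite} applies.
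\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmANCO}(a)]
For $n=14$ and $n=16$ take the $E_a$ with $N=6$ and $N=7$, and use Propositions \ref{PropEa} and \ref{PropMetrics}. For $n\geq17$ multiply the 14-dimensional examples by a round $\Sph^{n-14}$. This changes neither $\coh^2$ nor the relation ideal, and the geometric properties persist with larger constants. In each case we pass to a subfamily with pairwise non-isomorphic rings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(b)]
For $n=14$ and $n\geq16$ use the metrics $g_1$ of Theorem \ref{ThmANCO}(a). For $n=13$ use Proposition \ref{PropMa}.

For $n=15$ take $M_a\times\Sph^2$, and let $z$ generate $\coh^2(\Sph^2)$. For $v\in\coh^2(M_a;\C)$, the square $(v+\lambda z)^2=v^2+2\lambda vz$ vanishes only if $v=0$, by Proposition \ref{PropMa}. So the ring $\coh^*(M_a\times\Sph^2;\C)$ determines the ideal $(z)$, and with it the quotient $\coh^*(M_a;\C)$.
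\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmANCO}(b)]
The base $B$ of such a bundle is simply connected, so there are finitely many possibilities for it up to diffeomorphism. Write it as a product of irreducible symmetric spaces $B_\alpha=G_\alpha/L_\alpha T_\alpha$, where $r_\alpha=1$ for the Hermitian factors and $r_\alpha=0$ for the others. The group $\coh^2(B;\Z)$ is the character group of $LT$. Hence the simply connected principal torus bundles over $B$ are the spaces $M_S$. By Theorem \ref{ThmMain}(a), only $n=13$ and $n=15$ remain.

If $S$ is not reduced, a factor $G_\alpha/L_\alpha$ of dimension at least 3 splits off, and Theorem \ref{ThmMain}(a) applies to the complementary factor. If $S$ is reduced, all $B_\alpha$ are Hermitian, so $r-k$ is odd. By Lemma \ref{LemScaling}(a) we may assume $k\geq2$ and $r-k\geq3$. Then $r\geq5$ and $\dim B\leq12$, so $B$ is $(\Sph^2)^5$, $(\Sph^2)^4\times\CP^2$ or $(\Sph^2)^6$. Either $k=2$, or $k=3$ and $B=(\Sph^2)^6$. Lemma \ref{LemIdeals}(b),(c) and Lemma \ref{LemKoszul} finish the proof.
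\end{proof}

\section{The 9-dimensional family}\label{Sec9}

Our examples are circle bundles over one fixed $\Sph^2$-bundle over $W$, a space of the kind studied in \cite{Des}. Passing to subtori of a fixed free action to obtain a uniform curvature bound follows \cite{Tot}.

Identify $\coh^2(W;\Z)$ with the character group of the maximal torus $\T^2\subset\SU(3)$. Let $\T^3=\T^2\times\Sph^1$ act on $\SU(3)\times\Sph^3\subset\SU(3)\times\C^2$ by
\[(h,\lambda)\cdot(g,w_1,w_2)=\big(gh^{-1},\,\lambda w_1,\,\lambda\,x(h)\,w_2\big).\]
This action is free, and isometric for the product of a biinvariant and a round metric. For $a\in\Z$ let $X_a$ be the quotient by the graph of the character $ax+y$. It is a simply connected $\Sph^3$-bundle over $W$ with Euler class $e=(ax+y)((a+1)x+y)$.

\begin{lem}\label{LemXa}
The $X_a$ have infinitely many rational cohomology rings.
\end{lem}
\begin{proof}
The substitution $x=1$, $y=\omega=e^{2\pi i/3}$ identifies both $\coh^2(W)$ and $\coh^4(W)$ with the field $\Q(\omega)$. The cup product becomes multiplication, and $e=(a+\omega)(a+1+\omega)\neq0$. By the Gysin sequence, $\coh^2(X_a)=\Q(\omega)$ and $\coh^4(X_a)=\Q(\omega)/\Q e$.

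Put $\kappa=\sqrt{-3}\,\bar e$. The functional $w\mapsto\Tr(\kappa w)$ has kernel $\Q e$, so it identifies $\coh^4(X_a)$ with $\Q$. Squaring on $\coh^2(X_a)$ becomes the binary form $v\mapsto\Tr(\kappa v^2)$. Its determinant in the basis $1,\omega$ is
\[|\kappa|^2(\omega-\bar\omega)^2=-9\,(a^2-a+1)(a^2+a+1).\]
The class of this number in $\Q^*/(\Q^*)^2$ is unchanged by a change of basis and by rescaling the form. It is therefore an invariant of the ring.

For a prime $p\equiv1\pmod3$, the polynomial $a^2+a+1$ has a simple root modulo $p$. So we can choose $a$ such that $p$ divides $a^2+a+1$ exactly once. Then $a^2-a+1\equiv-2a\not\equiv0\pmod p$, and the determinant has odd valuation at $p$. As there are infinitely many such primes, infinitely many square classes occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCohom}]
The quotient metrics on the $X_a$ have $\sec\geq0$ and diameter at most that of $\SU(3)\times\Sph^3$. Since $\T^3$ acts freely, every 2-plane in its Lie algebra defines a distribution of rank two on $\SU(3)\times\Sph^3$. Its orthogonal complement depends smoothly on the plane, which ranges over a compact Grassmannian. So the integrability tensors of these complements are uniformly bounded, and O'Neill's formula gives $\sec\leq C$.

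Left translations of $\SU(3)$ and the diagonal torus of $\mathrm U(2)$ commute with $\T^3$. Their joint action has cohomogeneity one, and its orbits contain those of $\T^3$. It descends to an isometric action of cohomogeneity one on $X_a$. Together with Lemma \ref{LemXa} this proves the first statement.

In dimensions at most 7 the second statement is known, see \cite[Section 7]{HerA}. We recall the reason. Cohomogeneity one manifolds are rationally elliptic \cite{GH}. By Hoelscher's classification \cite{Hoe} they have finitely many rational cohomology rings in these dimensions, see \cite[Remarks 1.2]{Des}. Simply connected closed manifolds of dimension at most 6 are formal \cite{Mil}, and so are all but finitely many of the elliptic rational homotopy types of 7-manifolds listed in \cite{HerB}.

Let the dimension be 8. If $\chi\neq0$, the Chern--Gauss--Bonnet formula and $|\sec|\leq C$ bound the volume from below. Cheeger's theorem \cite{Che} then leaves finitely many diffeomorphism types.

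If $\chi=0$, let the minimal model have even generators of degrees $2a_1,\dots,2a_p$ and odd generators of degrees $2b_1-1,\dots,2b_s-1$. By \cite{FH} and \cite[\S32]{FHT} we have $s>p$, the generators can be ordered so that $b_i\geq2a_i$ for $i\leq p$, and
\[8=\sum_{i\leq p}2(b_i-a_i)+\sum_{j>p}(2b_j-1).\]
The terms of the first sum are even and at least 2. Those of the second are odd and at least 3. So the generators have degrees $3,5$ or $2,3,3,3$. The manifold is then rationally equivalent to $\Sph^3\times\Sph^5$ or $\Sph^2\times\Sph^3\times\Sph^3$.
\end{proof}

\section{Further remarks and questions}\label{SecQuestions}

Theorem \ref{ThmANCO}(b) concerns only torus bundles over symmetric spaces. For arbitrary homogeneous manifolds with almost nonnegative curvature operator, Theorems \ref{ThmMain} and \ref{ThmANCO} leave two dimensions undecided.

\begin{question}
Do the closed, simply connected, homogeneous manifolds of dimension $13$ or $15$ with almost nonnegative curvature operator have infinitely many rational homotopy types?
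\end{question}

The invariant in Lemma \ref{LemXa} is arithmetic and does not distinguish real or complex cohomology rings.

\begin{question}
In which dimension do cohomogeneity one manifolds with $0\leq\sec\leq C$ and $\diam\leq D$ first realize infinitely many complex cohomology rings?
\end{question}

Theorem \ref{ThmCohom} shows that this dimension is at least 9. Our argument in dimension 8 used the group action only to obtain rational ellipticity. So if the Bott conjecture holds, the lowest dimension of nonnegatively curved counterexamples with an upper curvature bound, which \cite[Section 7]{HerA} places between 7 and 9, is either 7 or 9.

\end{document}
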